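\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}

\def\D{\mathbb D}
\def\T{\mathbb T}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\numberwithin{equation}{section}

\title[Greedy Malmquist-Takenaka series]{Almost everywhere convergence of the greedy Malmquist-Takenaka series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The adaptive Fourier decomposition expands a function $f\in H^2$ in a Malmquist-Takenaka (MT) system whose zeros are picked one at a time so as to maximize the next coefficient. We prove that this series converges almost everywhere for every $f\in H^2$. Its partial sums satisfy maximal and $r$-variation inequalities in $L^p$ for $2\leq p<\infty$ and $r>2$, although the maximal inequality is known to fail for arbitrary zeros. We also show that the series attains in norm every power rate that best rational approximation of $f$ attains, and we derive rates of convergence almost everywhere.
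\end{abstract}
\maketitle

\section{Introduction}

For a point $a$ of the unit disk $\D$ put
$$
b_a(z)=\frac{z-a}{1-\bar a z},\qquad e_a(z)=\frac{\sqrt{1-|a|^2}}{1-\bar a z}\,.
$$
Every sequence $\mathbf a=(a_n)_{n=0}^\infty$ in $\D$ generates Blaschke products and an orthonormal Malmquist-Takenaka (MT) system in $H^2$,
$$
B_n=\prod_{j<n}b_{a_j},\qquad \phi_n=B_ne_{a_n}\,.
$$
The choice $a_n\equiv0$ gives $\phi_n=z^n$. For $f\in H^2$ let $c_n=\langle f,\phi_n\rangle$ and $S_nf=\sum_{j<n}c_j\phi_j$. The operator $S_n$ is the orthogonal projection onto $H^2\ominus B_nH^2$, see \cite{CP}. Thus, if $P$ is the orthogonal projection of $L^2(\T)$ onto $H^2$ and $f_n:=P(\overline{B_n}f)$, then
\begin{equation}\label{recursion}
f-S_nf=B_nf_n,\qquad f_n=c_ne_{a_n}+b_{a_n}f_{n+1},\qquad c_n=\sqrt{1-|a_n|^2}\,f_n(a_n)\,.
\end{equation}

Much of the interest in MT systems comes from the possibility of adapting $\mathbf a$ to $f$, in the hope of converging faster than the Fourier series. Two rules have been studied extensively. The nonlinear phase unwinding \cite{CS} subtracts the value at the origin and then divides out all zeros. The greedy rule of Qian and Wang \cite{QW}, known as the adaptive Fourier decomposition, makes each coefficient as large as it can be. Once $a_0,\dots,a_{n-1}$ are fixed, the largest possible value of $|c_n|$ is
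\begin{equation}\label{tn}
t_n:=\sup_{a\in\D}\sqrt{1-|a|^2}\,|f_n(a)|\,,
\end{equation}
and the supremum is attained. For $0<\kappa\leq1$ we call $\mathbf a$ \emph{$\kappa$-greedy for $f$} if
$$
|c_n|\geq\kappa t_n\quad\text{for all } n\geq 0\,.
$$
The rule of \cite{QW} is the case $\kappa=1$, and $\kappa<1$ allows for inexact maximization. The survey \cite{Qsurvey} describes the method and its uses in signal analysis and system identification.

Two basic questions about an adaptive series are whether it converges almost everywhere, as the Fourier series does by Carleson's theorem \cite{Car}, and whether it is really fast. We answer both for the greedy series, for which convergence in norm is known \cite{QW,CP}. Denote
$$
V^rf:=\sup_{n_0<\dots<n_m}\Big(\sum_{j=1}^m|S_{n_j}f-S_{n_{j-1}}f|^r\Big)^{1/r}\,.
$$
As $S_0f=0$, this dominates $\sup_n|S_nf|$. Our main result is the following.

\begin{theorem}\label{main}
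Let $f\in H^2$ and let $\mathbf a$ be $\kappa$-greedy for $f$. Then $S_nf\to f$ almost everywhere on $\T$. Moreover, for $2\leq p<\infty$ and $r>2$,
\begin{equation}\label{maininequality}
\big\|\sup_n|S_nf|\big\|_p\leq\|V^rf\|_p\lesssim_{p,r,\kappa}\|f\|_p\,.
\end{equation}
\end{theorem}

To measure speed, let $E_n(f)$ be the infimum of $\|f-S_nf\|_2$ over all choices of $a_0,\dots,a_{n-1}$. This is the error of best approximation to $f$ by rational functions in $H^2$ with numerator of degree less than $n$ and denominator of degree at most $n$.

\begin{theorem}\label{rate}
There is an absolute constant $C$ such that, if $\mathbf a$ is $\kappa$-greedy for $f\in H^2$, then for all $m,l\geq0$ and $n\geq1$
\begin{equation}\label{lebesgue}
\|f-S_{m+l}f\|_2^2\leq E_n(f)^2+\exp\Big(-\frac{\kappa^2l}{Cn}\Big)\|f-S_mf\|_2^2\,.
\end{equation}
\end{theorem}

So $O(n\log\frac1\varepsilon)$ greedy steps match the best $n$ poles up to an error $\varepsilon\|f\|_2$. For power rates the logarithm disappears.

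\begin{corollary}\label{cor}
Let $s>0$ and let $\mathbf a$ be $\kappa$-greedy for $f\in H^2$.
\begin{itemize}
\item[a.] $\|f-S_nf\|_2=O(n^{-s})$ if and only if $E_n(f)=O(n^{-s})$.
\item[b.] If $\sum_{n\geq1} n^{2s-1}E_n(f)^2<\infty$, then $f-S_nf=o(n^{-s})$ almost everywhere.
\end{itemize}
\end{corollary}

To our knowledge, the general rate known before was the bound $n^{-1/2}\sum_j|\lambda_j|$ for $f=\sum_j\lambda_je_{z_j}$, which comes from the theory of greedy algorithms in Hilbert spaces \cite{DT,QW2,GQTC}. Plonka and Pototskaia \cite{PP} showed that well chosen MT sums can be much faster than Fourier sums, using Hankel matrices to choose the zeros. Corollary \ref{cor} says that on the scale of powers no choice of zeros does better than the greedy one. The unwinding series does not have this property, see section \ref{examples}.

The closest earlier results on pointwise convergence are due to Mnatsakanyan. He bounded the maximal partial sum operator for sequences in a compact disk or in a nontangential region \cite{M1}, and for a wavelet-type sequence \cite{M2}. The latter paper, which is our starting point, names the greedy rule and the unwinding as its motivation. Its theorems and those of \cite{M1} need geometric information on $\mathbf a$ that the greedy rule does not supply. The next result shows that some hypothesis on $\mathbf a$ is necessary in Theorem \ref{main}.

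\begin{OldTheorem}[\cite{M1}]\label{old}
For $\frac12\leq\rho<1$, the supremum of $\|\sup_n|S_nf|\|_2$ over all $f$ with $\|f\|_2=1$ and all sequences with $|a_n|\leq\rho$ is comparable to $\sqrt{\log\frac1{1-\rho}}$.
\end{OldTheorem}

Nor is greedy selection by itself a reason for pointwise convergence. Summing in the order of decreasing coefficients gives almost everywhere convergence for wavelets, by a theorem of Tao \cite{Tao}, but it can give almost everywhere divergence for the trigonometric system, by a theorem of K\"orner \cite{Kor}.

We deduce Theorem \ref{main} from an inequality for arbitrary sequences, in which the actual coefficients $c_n$ are replaced by the best available ones. Define the square function
\begin{equation}\label{G}
G(x):=\Big(\sum_{k=0}^\infty t_k^2\,\frac{(1-|a_k|)^{1/4}}{|e^{ix}-a_k|^{5/4}}\Big)^{1/2}\,.
\end{equation}
Integrating term by term, we see that $\|G\|_2^2\lesssim\sum_kt_k^2$.

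\begin{theorem}\label{general}
Let $f\in H^2$ and let $\mathbf a$ be any sequence in $\D$ for which $\sum_kt_k^2<\infty$. Then, for $1\leq p<\infty$ and $r>2$,
$$
\|V^rf\|_p\lesssim_{p,r}\|G\|_p\,.
$$
\end{theorem}

This has the form of L\'epingle's inequality for martingales \cite{Lep}. The counterpart of \eqref{maininequality} for Fourier series is the variational Carleson theorem \cite{OSTTW}, but neither that result nor Carleson's theorem is used here. We do not address the pointwise convergence of the unwinding series or the conjecture on hyperbolic gaps stated in \cite{M2}.

The proof of Theorem \ref{general} is a chaining argument in the spirit of \cite{Mor}, with a clock that depends on the point of the circle. Its two ingredients are that $f_n$ is small far from the boundary, by \eqref{tn}, and that the derivatives of neighboring remainders almost agree close to the boundary. Section \ref{prelim} makes these statements precise, and section \ref{model} shows how they work when $t_n$ is decreasing. Theorem \ref{general} is proved in section \ref{proofgeneral} and Theorem \ref{rate} in section \ref{proofrate}. Theorem \ref{main} and Corollary \ref{cor} follow in section \ref{proofmain}. Section \ref{examples} contains two examples.

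\subsection*{Notation}
The relation $A\lesssim B$ means $A\leq CB$, where $C$ depends only on the parameters in the subscript, and $A\sim B$ means $A\lesssim B\lesssim A$. Functions on $\T$ are identified with $2\pi$-periodic functions of $x\in\R$. Their norms $\|\cdot\|_p$ and inner product are taken with respect to normalized Lebesgue measure. $M$ is the uncentered Hardy-Littlewood maximal operator. A dyadic number is an integer power of $2$. The letter $\sigma$, and the letter $y$ when it is a summation index, run over dyadic numbers. For an interval $Q$, $3Q$ is the concentric interval three times as long, and likewise for $5Q$.

\section{Preliminaries}\label{prelim}

In this section and the next two, $f$ and $\mathbf a$ are as in Theorem \ref{general}. In particular, $t_k\to0$. For $x\in\R$ we set
$$
\delta_k=1-|a_k|,\quad \rho_k(x)=|e^{ix}-a_k|,\quad \xi_k(x)=\frac{\delta_k^{1/2}}{\rho_k(x)^{3/2}},\quad w_k(x)=t_k^2\xi_k(x)\,.
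$$
Then $\delta_k\leq\rho_k\leq2$ and
\begin{equation}\label{wG}
\sum_kw_k\leq\sum_kw_k\,(\rho_k/\delta_k)^{1/4}=G^2\,.
\end{equation}

\begin{lemma}\label{growth}
There is an absolute constant $C_1\geq1$ such that $t_{k+1}\leq C_1t_k$.
\end{lemma}

\begin{proof}
We have $|c_k|\leq t_k$ and $\sqrt{1-|z|^2}\,|e_{a_k}(z)|\leq1$. So \eqref{recursion} gives $\sqrt{1-|z|^2}\,|f_{k+1}(z)|\leq4t_k$ wherever $|b_{a_k}(z)|\geq\frac12$. On the disk $\{|b_{a_k}|\leq\frac12\}$ we have $1-|z|^2\sim\delta_k$, and we apply the maximum principle.
\end{proof}

We move to the upper half-plane. For $\Im z>0$ and $x\in\R$ put
$$
F_k(z):=e^{iz}f_k(e^{iz}),\qquad R_k^x(z):=B_k(e^{ix})F_k(z)\,.
$$
If $f$ has a radial limit at $e^{ix}$, then by \eqref{recursion}
\begin{equation}\label{boundary}
\lim_{y\to0}R^x_k(x+iy)=e^{ix}(f-S_kf)(e^{ix})\quad\text{for all }k\,.
\end{equation}

\begin{lemma}\label{two}
Let $y=\Im z>0$. Then
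\begin{equation}\label{far}
|F_k(z)|+y|F_k'(z)|\lesssim\frac{t_k}{\sqrt y}\,.
\end{equation}
If, in addition, $|\Re z-x|\leq16y$, then
\begin{equation}\label{near}
|(R_k^x-R_{k+1}^x)'(z)|\lesssim\frac{t_k\xi_k(x)}{\sqrt y}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{tn}, $|F_k(z)|\leq t_k(e^{2y}-1)^{-1/2}\leq t_k(2y)^{-1/2}$. Cauchy's estimate completes the proof of \eqref{far}.

Write $a=a_k$, $\zeta=e^{ix}$ and $\lambda=e^{iz}$. By \eqref{recursion},
\begin{equation}\label{difference}
\overline{B_k(\zeta)}\,(R_k^x-R_{k+1}^x)(z)=c_k\lambda e_a(\lambda)+\big(b_a(\lambda)-b_a(\zeta)\big)F_{k+1}(z)\,.
\end{equation}
We have $|\lambda-\zeta|\lesssim\min(y,1)\sim1-|\lambda|\leq|1-\bar a\lambda|$, and therefore $|1-\bar a\lambda|\gtrsim\rho_k(x)$. It follows that
$$
\Big|\frac d{dz}\lambda e_a(\lambda)\Big|=\frac{|\lambda|\sqrt{1-|a|^2}}{|1-\bar a\lambda|^2}\lesssim\frac{|\lambda|\,\xi_k(x)}{\sqrt{1-|\lambda|}}\lesssim\frac{\xi_k(x)}{\sqrt y}\,.
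$$
Since $\delta_k\rho_k^{-2}\leq\xi_k$, we also have
$$
\Big|\frac d{dz}b_a(\lambda)\Big|\lesssim\xi_k(x),\qquad|b_a(\lambda)-b_a(\zeta)|=\frac{(1-|a|^2)|\lambda-\zeta|}{|1-\bar a\lambda||1-\bar a\zeta|}\lesssim y\,\xi_k(x)\,.
$$
Now differentiate \eqref{difference}, and estimate $F_{k+1}$ and $F'_{k+1}$ by \eqref{far} and Lemma \ref{growth}.
\end{proof}

Summing and integrating \eqref{near}, we obtain for $n<m$ and $h>0$
\begin{equation}\label{replace}
\int_0^h|(R_n^x-R_m^x)'(x+iy)|\,dy\lesssim\sqrt h\,\frac{\sum_{n\leq j<m}w_j(x)}{\min_{n\leq j<m}t_j}\,,
\end{equation}
provided that the minimum is positive.

Together, \eqref{far} and \eqref{near} control the truncated area function of $F_k$. Let
$$
\omega_k(x,y):=y\sup\big\{|F_k'(z)|\,:\,|\Re z-x|\leq4y,\ y/4\leq\Im z\leq2y\big\}\,.
$$
For a finite or infinite interval $J$ of nonnegative integers, denote
$$
\theta(J):=\inf_{j\in J}t_j,\qquad\mu(J):=\sum_{j\,:\,j,j+1\in J}w_j(x)\,.
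$$

\begin{lemma}\label{area}
Let $G(x)<\infty$. For $k\in J$ and $h>0$,
$$
\sum_{y\geq h}\omega_k(x,y)^2\lesssim\mu(J)+\frac{\theta(J)^2}h\,.
$$
In particular, $\sum_y\omega_k(x,y)^2\lesssim G(x)^2$.
\end{lemma}

\begin{proof}
We argue as in the trace method of real interpolation. For $\tau>0$ let $\Lambda(\tau)$ be the sum of $w_j(x)/t_j$ over all $j$ such that $j,j+1\in J$ and $C_1t_j>\tau$. The function $\Lambda$ is nonincreasing, and $\int_0^\infty\Lambda\leq C_1\mu(J)$.

Given $\tau>\theta(J)$, choose $m\in J$ with $t_m\leq\tau$ as close to $k$ as possible. Then $C_1t_j>\tau$ whenever $\min(k,m)\leq j<\max(k,m)$. For $j\neq m$ this holds by the choice of $m$, and for $j=m<k$ it follows from $C_1t_m\geq t_{m+1}>\tau$. We apply \eqref{far} to $F_m$ and \eqref{near} to these indices $j$. Since $|(R_j^x)'|=|F_j'|$, we get
$$
\omega_k(x,y)\lesssim\frac\tau{\sqrt y}+\sqrt y\,\Lambda(\tau)\,.
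$$
Put $\tau(y):=\inf\{\tau>0:y\Lambda(\tau)\leq\tau\}$. Letting $\tau$ decrease to $\max(\tau(y),\theta(J))$ gives
$$
\omega_k(x,y)\lesssim\frac{\tau(y)+\theta(J)}{\sqrt y}\,.
$$
If $\tau(y)>\tau$, then $y>\tau/\Lambda(\tau)$. Hence
$$
\sum_y\frac{\tau(y)^2}y=\int_0^\infty2\tau\sum_{y\,:\,\tau(y)>\tau}\frac1y\,d\tau\leq4\int_0^\infty\Lambda(\tau)\,d\tau\lesssim\mu(J)\,,
$$
which proves the first assertion. For the second, take $J=\{0,1,\dots\}$, so that $\theta(J)=0$, and let $h\to0$.
\end{proof}

The last lemma is a form of the Littlewood-Paley inequality. We use two classical facts about Muckenhoupt weights $v\in A_2(\R)$, in which all constants depend on $v$ only through a bound for its $A_2$ characteristic. First, $M$ is bounded on $L^2(v)$, and the norm of a function in $L^2(v)$ is comparable to that of its Littlewood-Paley square function \cite{Kurtz}. Second, if pairs of nonnegative functions $(T_\nu,A_\nu)$ satisfy $\|T_\nu\|_{L^2(v)}\lesssim\|A_\nu\|_{L^2(v)}$ for all $v\in A_2$, uniformly in $\nu$, then
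\begin{equation}\label{vector}
\Big\|\Big(\sum_\nu T_\nu^q\Big)^{1/q}\Big\|_{L^u(\R)}\lesssim_{q,u}\Big\|\Big(\sum_\nu A_\nu^q\Big)^{1/q}\Big\|_{L^u(\R)},\qquad1<q,u<\infty\,.
\end{equation}
This is Rubio de Francia's extrapolation theorem \cite[Chapter 3]{CMP}.

\begin{lemma}\label{LP}
For each $\nu$ in a countable set, let $\alpha^\nu_Q$ be $C^1$ functions indexed by the dyadic intervals $Q\subset\R$, such that $\alpha_Q^\nu$ is supported in $3Q$, has integral zero, and satisfies $|\alpha_Q^\nu|+|Q||(\alpha_Q^\nu)'|\leq\beta_Q^\nu$ for some number $\beta_Q^\nu$. Assume that for each $\nu$ and $y>0$ only finitely many $\alpha_Q^\nu$ with $|Q|>y$ are nonzero. Then \eqref{vector} holds for
$$
T_\nu=\sup_{y>0}\Big|\sum_{|Q|>y}\alpha_Q^\nu\Big|,\qquad A_\nu=\Big(\sum_Q(\beta_Q^\nu)^2\one_Q\Big)^{1/2}\,.
$$
\end{lemma}

\begin{proof}
It suffices to prove the weighted inequality for one $\nu$, which we omit from the notation. By monotone convergence we may assume that the family is finite. Let $\alpha_j=\sum_{|Q|=2^{-j}}\alpha_Q$, $\beta_j=\sum_{|Q|=2^{-j}}\beta_Q\one_Q$ and $\alpha=\sum_j\alpha_j$. For a Schwartz function $\varphi$ and $\varphi_l=2^l\varphi(2^l\cdot)$ we have
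\begin{equation}\label{almost}
\Big|\varphi_l*\alpha_j-\one_{j\leq l}\,\alpha_j\int\varphi\Big|\lesssim_\varphi2^{-|j-l|}M\beta_j\,.
\end{equation}
For $j>l$ this follows from $\int\alpha_Q=0$ and the smoothness of $\varphi$. For $j\leq l$ it follows from $|\alpha_j(x-x')-\alpha_j(x)|\leq|x'|M\alpha_j'(x)\lesssim2^j|x'|M\beta_j(x)$.

If $\varphi$ generates the Littlewood-Paley decomposition, then \eqref{almost} bounds the square function of $\alpha$ by a multiple of $(\sum_j(M\beta_j)^2)^{1/2}$. Thus $\|\alpha\|_{L^2(v)}\lesssim\|A\|_{L^2(v)}$. If instead $\int\varphi=1$, then \eqref{almost} gives $T\lesssim M\alpha+\sup_jM\beta_j$. Hence $\|T\|_{L^2(v)}\lesssim\|A\|_{L^2(v)}$.
\end{proof}

\section{A model case for the proof of Theorem \ref{general}}\label{model}

Suppose that $t_0\geq t_1\geq\dots>0$. Then the maximal function can be estimated pointwise, much as for wavelets in \cite{Tao}. Fix $x$ and $n$, and let $h=t_n^2/G(x)^2$. At the height $h$, \eqref{far} gives $|F_n(x+ih)|\lesssim G(x)$. Below this height, \eqref{replace} and \eqref{wG} show that the increments of $R_0^x$ and $R_n^x$ differ by $O(G(x))$. By \eqref{boundary}, for almost every $x$,
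$$
\sup_n|S_nf(e^{ix})|\lesssim G(x)+\sup_{y>0}|F_0(x+iy)|\,.
$$
The last term is at most the radial maximal function of $f$.

In general $t_n$ is not monotone, even when $\kappa=1$. For $f(z)=z$ one finds $t_0=\frac12$, and $a_0=1/\sqrt2$ leads to $f_1=\frac12-z/\sqrt2$ and $t_1>0.7$. After a small $t_j$, inequality \eqref{replace} applies only at small heights, and $F_n$ has to be followed through many intermediate scales.

To do so we regard $w_k(x)$ as the duration of the $k$th step and use one range of heights for each dyadic $\sigma$. In that range $F_n$ can be replaced by any $F_k$ from a group of neighboring steps of total duration about $\sigma^2$, and Lemma \ref{area} bounds the area function of $F_k$ by $O(\sigma)$. Averaging over $k$ with the weights $w_k(x)$ removes the dependence on $n$. The averaging costs a factor $\sigma^{-2}$, which is harmless for $q$th powers with $q$ large.

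\section{Proof of Theorem \ref{general}}\label{proofgeneral}

We first reduce the theorem to two claims about an auxiliary function $U$. This function is constructed in subsection \ref{aux}, and the claims are proved in subsections \ref{pc1} and \ref{pc2}.

Define $q>3$ by $1-3/q=2/r$. Implicit constants in this section may depend on $q$. Fix $x\in[0,2\pi]$ such that $G(x)<\infty$ and \eqref{boundary} holds, and put $s_n:=\sum_{j<n}w_j(x)$. For $n\geq0$ and dyadic $\sigma$ let
$$
J(n,\sigma):=\{k\geq0:|s_k-s_n|\leq\sigma^2\},\qquad h(n,\sigma):=\frac{\theta(J(n,\sigma))^2}{\sigma^2}\,.
$$
The set $J(n,\sigma)$ is an interval containing $n$, with $\mu(J(n,\sigma))\leq2\sigma^2$. We have $h(n,2\sigma)\leq h(n,\sigma)/4$, and $h(n,\sigma)=0$ for $\sigma\geq G(x)$. If $t_n>0$, then $t_j>0$ for all $j\leq n$ by Lemma \ref{growth}. In that case $J(n,\sigma)=\{n\}$ for small $\sigma$, and $h(n,\sigma)\to\infty$ as $\sigma\to0$.

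The function $U:\R\to[0,\infty]$ will depend only on $f$, $\mathbf a$ and $q$. We write $K:=(G^3+U)^{1/q}$.

\begin{claim}\label{claim1}
For all $n$ and $\sigma$, the oscillation of $y\mapsto F_n(x+iy)$ on the set
$$
\{y>0\,:\,h(n,2\sigma)\leq y\leq h(n,\sigma)\}
$$
is $O(\sigma^{2/r}K(x))$.
\end{claim}

\begin{claim}\label{claim2}
For $1<u<\infty$ we have $\|U^{1/q}\|_{L^u(\R)}\lesssim_u\|G^{3/q}\|_u$.
\end{claim}

Assume the claims. Since $F_n(x+iy)\to0$ as $y\to\infty$, summing Claim \ref{claim1} over the dyadic numbers below $\sigma$ gives
\begin{equation}\label{above}
|F_n(x+iy)|\lesssim\sigma^{2/r}K(x)\quad\text{for all positive }y\geq h(n,\sigma)\,.
\end{equation}
This also holds if $t_n=0$, because then $F_n=0$. We show that for $n<m$
\begin{equation}\label{holder}
|S_mf(e^{ix})-S_nf(e^{ix})|\lesssim(s_m-s_n)^{1/r}K(x)\,.
\end{equation}
If $s_m=s_n$, then $c_n=\dots=c_{m-1}=0$ and there is nothing to prove. Otherwise choose $\sigma$ with $s_m-s_n\leq\sigma^2\leq4(s_m-s_n)$, and let $h=h(n,\sigma)$. As $J(n,\sigma)\subset J(m,2\sigma)$, we have $h(m,2\sigma)\leq h$. So by \eqref{above} both $R_n^x(x+iy)$ and $R_m^x(x+iy)$ are $O(\sigma^{2/r}K(x))$ for positive $y\geq h$. If $h=0$, we let $y\to0$ and use \eqref{boundary}. If $h>0$, then $t_j\geq\sigma\sqrt h$ for $n\leq j<m$. By \eqref{replace}, the difference $R_n^x-R_m^x$ changes by $O(\sigma)$ between the height $h$ and the boundary. Since $\sigma\leq2G(x)$, we have $\sigma\lesssim\sigma^{2/r}G(x)^{3/q}\leq\sigma^{2/r}K(x)$, and \eqref{holder} follows.

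By \eqref{holder} and \eqref{wG}, $V^rf\lesssim G^{2/r}K$ almost everywhere on $[0,2\pi]$. H\"older's inequality and Claim \ref{claim2} with $u=pq/3$ now give
$$
\|V^rf\|_p\lesssim\|G\|_p^{2/r}\|K\|_{L^u[0,2\pi]}\lesssim_p\|G\|_p^{2/r}\|G\|_p^{3/q}=\|G\|_p\,,
$$
which is the assertion of Theorem \ref{general}.

\subsection{Constructing the auxiliary function}\label{aux}
We split $F_k$ into localized pieces of mean zero, in the manner of \cite{CWW}, and keep the pieces that come before its area function exceeds a multiple of $\sigma$.

Choose a smooth function $\psi$ supported in $(-1,2)$ whose integer translates sum to $1$. For a dyadic interval $Q=[x_Q,x_Q+|Q|)$ let $\psi_Q(x)=\psi((x-x_Q)/|Q|)$, and define
\begin{align*}
\alpha_{k,Q}(x)&:=\frac d{dx}\Big(\psi_Q(x)\int_{|Q|/2}^{|Q|}yF_k'(x+iy)\,dy\Big)\,,\\
\beta_{k,Q}&:=|Q|\sup\big\{|F_k'(z)|\,:\,\Re z\in5Q,\ |Q|/4\leq\Im z\leq2|Q|\big\}\,.
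\end{align*}
Then $\alpha_{k,Q}$ is supported in $3Q$ and has integral zero. By Cauchy's estimates, $|\alpha_{k,Q}|+|Q||\alpha_{k,Q}'|\lesssim\beta_{k,Q}$. Also
\begin{equation}\label{betaomega}
\beta_{k,Q}\leq\omega_k(x,|Q|)\quad\text{for }x\in3Q\,.
\end{equation}
The derivative in $y$ of $F_k(x+iy)-iyF_k'(x+iy)$ equals $yF_k''(x+iy)$. Therefore, for dyadic $y<Y$,
\begin{equation}\label{reproduce}
\Big|F_k(x+iY)-F_k(x+iy)-\sum_{y<|Q|\leq Y}\alpha_{k,Q}(x)\Big|\leq\omega_k(x,y)+\omega_k(x,Y)\,.
\end{equation}

By Lemma \ref{area} there is an absolute constant $C_2$ such that
\begin{equation}\label{C2}
\sum_{y\geq h(n,2\sigma)}\omega_k(x,y)^2\leq C_2\sigma^2\quad\text{for all }k\in J(n,2\sigma)\,.
\end{equation}
If $h(n,2\sigma)=0$, we obtain this by letting $h\to0$ in the lemma. Call $Q$ \emph{$(k,\sigma)$-admissible} if
$$
\sum_{Q'\supseteq Q}\beta_{k,Q'}^2\leq C_2\sigma^2\,,
$$
where the sum is over dyadic intervals. This notion does not depend on $x$ or $n$.

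Let $\mathcal I_k$ be the collection of maximal dyadic intervals $I$ that meet $[0,2\pi]$ and satisfy $10|I|\leq\inf_I\rho_k$. These intervals are disjoint and cover $[0,2\pi]$. Since $\rho_k$ is $1$-Lipschitz, $\rho_k\sim|I|$ on $3I$. It follows that the intervals $3I$ have bounded overlap and that
\begin{equation}\label{whitney}
\sum_{I\in\mathcal I_k}\big(\sup_Iw_k\big)\one_{3I}\lesssim w_k\one_{[-1,8]}\,.
\end{equation}
For $I\in\mathcal I_k$ let $\mathcal Q(k,\sigma,I)$ be the set of $(k,\sigma)$-admissible intervals $Q\subset3I$ with $|Q|\leq|I|$. Finally, put
\begin{align*}
T_{k,\sigma,I}&:=\sup_{y>0}\Big|\sum_{Q\in\mathcal Q(k,\sigma,I),\ |Q|>y}\alpha_{k,Q}\Big|\,,\\
U&:=\sum_k\sum_\sigma\sum_{I\in\mathcal I_k}\sigma^{1-q}\big(\sup_Iw_k\big)T_{k,\sigma,I}^q\,.
\end{align*}

\subsection{Proof of Claim \ref{claim1}}\label{pc1}
Write $J=J(n,\sigma)$, $J'=J(n,2\sigma)$, $h=h(n,\sigma)$ and $h'=h(n,2\sigma)$, and let $\Delta$ be the oscillation in question. We may assume $h>0$, so that $\sigma<G(x)$. By \eqref{C2},
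\begin{equation}\label{bloch}
|F_k'(x+iy)|\lesssim\sigma/y\quad\text{for all }k\in J'\text{ and all positive }y\geq h'\,.
\end{equation}
If $J'=J$, then $h'=h/4$, and \eqref{bloch} with $k=n$ gives $\Delta\lesssim\sigma\leq\sigma^{2/r}K(x)$.

Suppose that $J'\neq J$. Take $l\in J'\setminus J$ adjacent to $J$, and let $A$ be the set of integers $k$ with $\min(n,l)\leq k<\max(n,l)$. Then $A\subset J'$ and
\begin{equation}\label{mass}
\sigma^2<\sum_{k\in A}w_k(x)=|s_l-s_n|\leq4\sigma^2\,.
\end{equation}
For each $j\in A$, either $j$ or $j+1$ lies in $J$. So Lemma \ref{growth} gives $t_j\gtrsim\theta(J)=\sigma\sqrt h$ on $A$. By \eqref{replace}, for every $k\in A$ the oscillation of $y\mapsto (R_n^x-R_k^x)(x+iy)$ on $(0,h]$ is $O(\sigma)$. Combining this with \eqref{bloch}, we get
\begin{equation}\label{osc}
\Delta\lesssim\sigma+\sup\{|F_k(x+iy)|\,:\,y\geq h',\ y\text{ dyadic}\}\quad\text{for all }k\in A\,.
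\end{equation}

Fix $k\in A$, and let $I$ be the interval of $\mathcal I_k$ that contains $x$. We estimate $F_k(x+iy)$ for dyadic $y\geq h'$ in two cases.

Assume first that $y\geq|I|$. Then \eqref{C2} and \eqref{far} give
$$
|F_k(x+iy)|\leq\sum_{y'>y}\omega_k(x,y')\lesssim\sum_{y'>|I|}\min\Big(\sigma,\frac{t_k}{\sqrt{y'}}\Big)\lesssim\sigma\log\Big(2+\frac{t_k^2}{\sigma^2|I|}\Big)\,,
$$
where $y'$ is dyadic. By \eqref{mass}, at the point $x$ we have
$$
\frac{t_k^2}{|I|}\sim\frac{t_k^2}{\rho_k}=w_k\Big(\frac{\rho_k}{\delta_k}\Big)^{1/2}\leq4\sigma^2\Big(\frac{\rho_k}{\delta_k}\Big)^{1/2}\,.
$$
Hence
\begin{equation}\label{large}
|F_k(x+iy)|\lesssim\sigma\log(2\rho_k(x)/\delta_k)\,.
\end{equation}

Now assume that $h'\leq y<|I|$. Let $Q$ be a dyadic interval with $y<|Q|\leq|I|$ and $x\in3Q$. Then $Q\subset3I$, and $x\in3Q'$ for every dyadic $Q'\supseteq Q$. By \eqref{betaomega} and \eqref{C2}, $Q$ is $(k,\sigma)$-admissible. Thus every term of the sum in \eqref{reproduce} with $Y=|I|$ that is nonzero at $x$ comes from $\mathcal Q(k,\sigma,I)$. That sum is therefore at most $T_{k,\sigma,I}(x)$ in absolute value. The right-hand side of \eqref{reproduce} is $O(\sigma)$, and \eqref{large} applies at the height $|I|$.

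The two cases and \eqref{osc} show that for every $k\in A$
$$
\Delta\lesssim\sigma\log(2\rho_k(x)/\delta_k)+T_{k,\sigma,I}(x)\,.
$$
We raise this to the power $q$, multiply by $w_k(x)$ and sum over $k\in A$. Using \eqref{mass}, \eqref{wG} and $\log^q(2\rho_k/\delta_k)\lesssim(\rho_k/\delta_k)^{1/4}$, we obtain
$$
\sigma^2\Delta^q\lesssim\sigma^qG(x)^2+\sigma^{q-1}U(x)\leq\sigma^{q-1}K(x)^q\,.
$$
So $\Delta\lesssim\sigma^{1-3/q}K(x)=\sigma^{2/r}K(x)$. \qed

\subsection{Proof of Claim \ref{claim2}}\label{pc2}
Let
$$
A_{k,\sigma,I}:=\Big(\sum_{Q\in\mathcal Q(k,\sigma,I)}\beta_{k,Q}^2\one_Q\Big)^{1/2}\,.
$$
This function vanishes outside $3I$. It is $O(\sigma)$ by admissibility, and it is $O(G)$ by \eqref{betaomega} and Lemma \ref{area}. Since $\sum_\sigma\sigma^{1-q}\min(\sigma,G)^q\lesssim G$, inequalities \eqref{whitney} and \eqref{wG} give
$$
\sum_{k,\sigma,I}\sigma^{1-q}\big(\sup_Iw_k\big)A_{k,\sigma,I}^q\lesssim G\sum_kw_k\one_{[-1,8]}\leq G^3\one_{[-1,8]}\,.
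$$
We apply Lemma \ref{LP} with $\nu=(k,\sigma,I)$ to the functions $(\sigma^{1-q}\sup_Iw_k)^{1/q}\alpha_{k,Q}$, $Q\in\mathcal Q(k,\sigma,I)$. As $G$ is periodic, the claim follows. \qed

\section{Proof of Theorem \ref{rate}}\label{proofrate}

The following lemma is the dual form of a case of Pekarskii's Bernstein inequality for rational functions \cite{Pek}. We include a short proof by Green's formula, a method used for such inequalities by Dyn'kin \cite{Dyn}.

\begin{lemma}\label{bernstein}
Let $B$ be a Blaschke product of degree $n$, let $g\in H^2$, and assume that $\sqrt{1-|z|^2}\,|g(z)|\leq t$ in $\D$. Then
$$
\|\bar Bg-P(\bar Bg)\|_2\lesssim t\sqrt n\,.
$$
\end{lemma}

\begin{proof}
Dilations of $g$ satisfy the same hypothesis, so we may assume that $g$ is analytic in a larger disk. The norm to be estimated is the supremum of
$$
\Big|\frac1{2\pi i}\int_\T\bar Bg\varphi\,d\zeta\Big|=\Big|\frac1\pi\int_\D\overline{B'}g\varphi\,dA\Big|
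$$
over analytic polynomials $\varphi$ with $\|\varphi\|_2\leq1$. Let $z_1,\dots,z_n$ be the zeros of $B$. For $\zeta\in\T$ and $0<y<1$,
$$
|B'((1-y)\zeta)|\leq\sum_j\frac{1-|z_j|^2}{|1-\bar z_j(1-y)\zeta|^2}\leq4\sum_j\frac{1-|z_j|^2}{|1-\bar z_j\zeta|^2}=4|B'(\zeta)|\,.
$$
The left-hand side is also at most $1/y$, by the Schwarz-Pick lemma. Hence
$$
\int_0^1|B'((1-y)\zeta)|\,\frac{dy}{\sqrt y}\lesssim|B'(\zeta)|^{1/2}\,.
$$
If $\varphi^*$ is the radial maximal function of $\varphi$, the area integral is thus bounded by a multiple of $t\,\||B'|^{1/2}\varphi^*\|_1\leq t\,\|B'\|_1^{1/2}\|\varphi^*\|_2\lesssim t\sqrt n$.
\end{proof}

Recall that the operators $g\mapsto P(\bar\varphi g)$ with $\varphi\in H^\infty$ commute on $H^2$. So for any Blaschke product $B$ of degree $n$,
$$
\|P(\bar Bf_m)\|_2=\|P(\overline{B_m}P(\bar Bf))\|_2\leq\|P(\bar Bf)\|_2\,.
$$
By Lemma \ref{bernstein}, there is an absolute constant $C\geq1$ such that
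$$
\|f_m\|_2^2=\|\bar Bf_m\|_2^2\leq\|P(\bar Bf)\|_2^2+Cnt_m^2\,.
$$
By \eqref{recursion}, the infimum of $\|P(\bar Bf)\|_2$ over $B$ is $E_n(f)$. Setting $D_m=\|f_m\|_2^2-E_n(f)^2$, we conclude that
$$
D_m\leq Cn\kappa^{-2}|c_m|^2=Cn\kappa^{-2}(D_m-D_{m+1})\,.
$$
We iterate this inequality as in the greedy maximization of submodular functions \cite{NWF}. It gives
$$
D_{m+l}\leq\Big(1-\frac{\kappa^2}{Cn}\Big)^lD_m\leq\exp\Big(-\frac{\kappa^2l}{Cn}\Big)\|f_m\|_2^2\,,
$$
which is \eqref{lebesgue}. \qed

The argument uses only that $f_m=P(\bar\Theta_m f)$ for an inner function $\Theta_m$, and that the $m$th step lowers the squared norm by at least $\kappa^2t_m^2$. Therefore \eqref{lebesgue} also holds for Qian's hybrid algorithm \cite{Qian}, in which the remainder is divided by its inner factor before each greedy step.

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}\label{proofmain}

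Let $\mathbf a$ be $\kappa$-greedy for $f$. By Bessel's inequality,
\begin{equation}\label{bessel}
\sum_kt_k^2\leq\kappa^{-2}\|f\|_2^2\,,
\end{equation}
so Theorem \ref{general} applies. It remains to estimate the square function.

\begin{lemma}\label{square}
For $2\leq p<\infty$ we have $\|G\|_p\lesssim_{p,\kappa}\|f\|_p$.
\end{lemma}

\begin{proof}
The case $p=2$ follows from \eqref{bessel}. Let $p>2$. Denote by $I_k$ the arc of length $\delta_k$ centered at $a_k/|a_k|$, or at $1$ if $a_k=0$. We first show that for every arc $I$
\begin{equation}\label{carleson}
\sum_{k\,:\,I_k\subset I}t_k^2\lesssim_\kappa\int_IM(|f|^2)\,.
\end{equation}
If $|I|>\kappa^2/20$, this follows from \eqref{bessel}. Otherwise, let $z$ be the point on the radius through the center of $I$ with $1-|z|=8|I|/\kappa^2$. If $I_k\subset I$, then $|a_k-z|\lesssim_\kappa|I|$, and the greedy condition gives
$$
|f_k(z)|\leq\frac{t_k}{\sqrt{1-|z|}}\leq\frac{\sqrt{2|I|}\,|f_k(a_k)|}{\kappa\sqrt{1-|z|}}=\frac12|f_k(a_k)|\,.
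$$
Consider $g(\zeta)=(f(\zeta)-f(z))/(\zeta-z)$. We have $g=P(\bar\varphi f)$ with $\varphi(\zeta)=\zeta/(1-\bar z\zeta)$. By the commutation property used in section \ref{proofrate},
$$
P(\overline{B_k}g)(\zeta)=\frac{f_k(\zeta)-f_k(z)}{\zeta-z}\,.
$$
Evaluating at $a_k$, we find $|\langle g,\phi_k\rangle|\gtrsim_\kappa t_k/|I|$ whenever $I_k\subset I$. Bessel's inequality for $g$ now yields
$$
\sum_{k\,:\,I_k\subset I}t_k^2\lesssim_\kappa|I|^2\|\varphi f\|_2^2\lesssim_\kappa|I|\inf_IM(|f|^2)\,,
$$
and \eqref{carleson} is proved.

Let $v\geq0$ with $\|v\|_{(p/2)'}\leq1$, and put $m_k=\inf_{I_k}Mv$. Splitting the circle according to the dyadic size of $\rho_k/\delta_k$, we see that $\int v\,\delta_k^{1/4}\rho_k^{-5/4}\lesssim m_k$. If $m_k>\lambda$, then $I_k$ lies in a component of the open set $\{Mv>\lambda\}$. Applying \eqref{carleson} to the components, we get
\begin{align*}
\int G^2v&\lesssim\int_0^\infty\sum_{k\,:\,m_k>\lambda}t_k^2\,d\lambda\lesssim_\kappa\int_0^\infty\int_{\{Mv>\lambda\}}M(|f|^2)\,d\lambda\\
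&=\int Mv\cdot M(|f|^2)\lesssim_p\|f\|_p^2\,.
\end{align*}
The lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{general} and Lemma \ref{square} give \eqref{maininequality}. Taking $p=2$, we see that $V^rf<\infty$ almost everywhere, so $S_nf$ converges almost everywhere. The limit is $f$, because $E_n(f)\to0$ and hence $S_nf\to f$ in $H^2$ by Theorem \ref{rate}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Choose an integer $L\geq1$ with $4^se^{-\kappa^2L/C}\leq\frac12$, and let $X_j=4^{js}\|f_{L2^j}\|_2^2$. Theorem \ref{rate} with $n=2^j$ and $m=l=L2^j$ gives
\begin{equation}\label{iterate}
X_{j+1}\leq4^{(j+1)s}E_{2^j}(f)^2+\tfrac12X_j\,.
\end{equation}
If $E_n(f)=O(n^{-s})$, then $X_j$ is bounded. Since $\|f_n\|_2$ is nonincreasing and at least $E_n(f)$, this proves part a.

Under the hypothesis of part b, \eqref{iterate} shows that $\sum_jX_j<\infty$. The shifted sequence $(a_k)_{k\geq m}$ is $\kappa$-greedy for $f_m$, with remainders $f_k$, $k\geq m$. So Theorem \ref{main} gives
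$$
\big\|\sup_{k\geq m}|f-S_kf|\big\|_2=\big\|\sup_{k\geq m}|f_k|\big\|_2\lesssim_\kappa\|f_m\|_2\,.
$$
Hence $\sum_j4^{js}\sup_{k\geq L2^j}|f-S_kf|^2$ is integrable, and its terms tend to zero almost everywhere.
\end{proof}

\section{Two examples}\label{examples}

The first example compares the greedy series with the unwinding series. Let
$$
f(z)=\sum_{k=0}^\infty\frac{z^k}{(k+1)^2}=\int_0^1\frac{\log(1/u)}{1-uz}\,du\,.
$$
A power series with positive decreasing coefficients has no zeros in $\D$, as one sees by multiplying it by $1-z$. So each step of the unwinding divides out only the factor $z$. The unwinding series of $f$ is thus its Taylor series, and the $L^2$ error after $n$ terms is comparable to $n^{-3/2}$.

On the other hand, let $B=\prod_{j=0}^{N-1}(b_{1-2^{-j}})^N$. Then $|B(u)|\leq2^{-N}$ for $0\leq u\leq1-2^{-N}$. Since $P(\bar B(1-uz)^{-1})=\overline{B(u)}(1-uz)^{-1}$, we get
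$$
E_{N^2}(f)\leq\int_0^1\frac{|B(u)|\log(1/u)}{\sqrt{1-u^2}}\,du\lesssim2^{-N}\,.
$$
By Theorem \ref{rate} with $n=N^2$, $m=0$ and $l=N^3$, every $\kappa$-greedy series of $f$ has error $O(\exp(-\varepsilon\kappa^2n^{1/3}))$ after $n$ terms, with an absolute constant $\varepsilon>0$.

The second example shows that the last term in \eqref{lebesgue} cannot be omitted, however large $l$ is. Let $f(z)=z$ and $\kappa=1$, so that $E_2(f)=0$. Suppose that $f_n=\alpha+\beta z$ with $\beta\neq0$. Then the supremum in \eqref{tn} is not attained at the origin, so $a_n\neq0$. The next remainder $f_{n+1}$ is again linear, with leading coefficient $-\bar a_n\beta\neq0$. By induction, $S_nf\neq f$ for every $n$.

\end{document}
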